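\documentclass[aps,prb,onecolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}

\title{Stable States with Any Number of Gray Rings in Two-Dimensional Polariton Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a harmonically trapped polariton condensate with a disk-shaped gain spot and cubic loss. A single gray ring soliton has been found numerically to be stable in this system under strong pumping. We prove that the same equation has linearly stable states with {\it any} prescribed number $N$ of concentric gray rings, and that weak pumping suffices. The spot radius is $z_*/\sqrt{4N+2}$, where $z_*\approx1.4347$ is the first positive root of $J_0=J_1$. One condition on the loss coefficient, $\sigma\ge2$, covers all $N$, and perturbations of all radial and azimuthal orders are included. Some condition on the loss is necessary: for $\sigma\le0.43$ all these branches are unstable at weak pumping, whatever the spot radius. For one ring the exact threshold at the above radius is $\sigma\approx0.598$.
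\end{abstract}
\maketitle

\section{Introduction}

Ring dark solitons are among the basic excitations of two-dimensional Bose-Einstein condensates (BECs)~\cite{theo}. In atomic BECs they are prone to azimuthal instabilities, as are their multi-ring analogues~\cite{carr,herring}. Exciton-polariton condensates are sustained by a balance of gain and loss, and so their stable states need not minimize an energy.

Working with the model of Keeling and Berloff~\cite{kb}, Rodrigues {\it et al.}~\cite{rod} found numerically that a {\it single} gray ring (GR) can be spectrally stable. They fixed the loss coefficient at $\sigma=0.35$ and, for narrow spots, obtained stability at gain strengths above about $4$. Radial states of this model were also computed in Ref.~\citenum{sierra}. Existence of ground states and global well-posedness were proved in Ref.~\citenum{him}. Other schemes stabilize a ring with an annular potential~\cite{wang,cheng}, or sustain breathing rings by resonant forcing~\cite{alperin}. Multi-ring polariton states have been obtained in radially periodic potentials~\cite{zez} and observed in micropillars~\cite{pillar}. Selection of an excited trap mode by a localized pump was seen in atom-laser simulations~\cite{johnsson}. For the model of Refs.~\citenum{kb,rod}, we know of neither a stability proof for one ring nor a report of stable states with arbitrarily many.

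Our aim is to prove that the parabolic trap and a plain circular spot can stabilize any number of rings. The spot is narrower than the central lobe of the cloud, so no ring is pinned by the pump or the potential. The main difficulty is the absence of linear loss outside the spot. Every trap mode is above threshold, and the condensate must suppress all of them, although their damping rates accumulate at zero. A few-mode truncation therefore cannot settle the question, and we need estimates that are uniform in both the mode and the number of rings.

Section II introduces the model and the oscillator basis. Section III states and proves the results, first for the spectrum and then for the linearized dynamics. Section IV gives our conclusions and some open problems.

\section{Model setup}

We consider the equation~\cite{kb,rod}
\begin{equation}
i\partial_t\psi=\left\{H+|\psi|^2+i\left[\alpha\chi(r)-\sigma|\psi|^2\right]\right\}\psi,\qquad H=-\nabla^2+r^2,
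\label{model}
\end{equation}
where $\chi=1$ for $r<r_m$ and $\chi=0$ otherwise. Throughout,
\[
x=r^2,\qquad X=r_m^2,\qquad \beta=1/\sigma,\qquad \nu_0=N+\tfrac12,\qquad N\ge1 .
\]
Stationary states $\psi=\sqrt{\alpha/\sigma}\,U(r)e^{-i\mu t}$, with $\mu=4\nu_0+\alpha\mu_1$, obey
\begin{equation}
(H-\mu)U+i\alpha\left[\chi-(1+i\beta)|U|^2\right]U=0 .
\label{stat}
\end{equation}
A perturbation $(v,\bar v)$ of $U$ evolves under the Bogolyubov-de Gennes operator
\begin{equation}
\mathcal L=-i\mathcal H+\alpha(i\mu_1\sigma_3+\mathcal V),\qquad
\mathcal V=\chi-\begin{pmatrix}2(1+i\beta)|U|^2&(1+i\beta)U^2\\(1-i\beta)\bar U^2&2(1-i\beta)|U|^2\end{pmatrix},
\label{bdg}
\end{equation}
where $\sigma_3={\rm diag}(1,-1)$ and $\mathcal H=\sigma_3(H-4\nu_0)$. This operator has compact resolvent on $L^2\oplus L^2$. We call $U$ {\it stable} if the eigenvalue $0$, due to phase invariance, is algebraically simple and all other eigenvalues have negative real part.

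We use the measure $d^2r/\pi$, which is $dx$ for radial functions. With $\zeta=re^{i\varphi}$, the orthonormal Laguerre-Gauss modes are generated by
\[
\sum_{p,q\ge0}\phi_{pq}\frac{s^pt^q}{\sqrt{p!q!}}=e^{-x/2+s\zeta+t\bar\zeta-st}.
\]
Put $m=|p-q|$ and $\nu=(p+q+1)/2$. Then $\phi_{pq}$ has charge $p-q$ and energy $4\nu$. For $p\ge q$ its density is $\rho_{pq}=(q!/p!)x^me^{-x}L_q^m(x)^2$. The radial modes are $\ell_n=e^{-x/2}L_n(x)=(-1)^n\phi_{nn}$.

Multiplying two generating functions and rotating their variables by $\pi/4$ gives the standard product formula
\begin{equation}
\phi_{pq}\phi_{p'q'}=\sum_j(-1)^jB_{pp'}(j)B_{qq'}(j)\,\phi_{p+p'-j,\,q+q'-j}(\sqrt2\,\zeta).
\label{prod}
\end{equation}
Here $B_{pq}(j)$ is the coefficient of $t^j$ in $(1+t)^p(1-t)^q$, multiplied by $[j!(p+q-j)!/(2^{p+q}p!q!)]^{1/2}$. Differentiating that polynomial gives
\begin{equation}
\sqrt{(p+1)q}\,B_{p+1,q-1}+\sqrt{p(q+1)}\,B_{p-1,q+1}=(p+q-2j)B_{pq}.
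\label{kraw}
\end{equation}
With $P_{pq}=B_{pq}^2$, two special cases of Eq.~(\ref{prod}) are
\begin{equation}
\ell_p\ell_q=\sum_jP_{pq}(j)\ell_j(2x),\qquad \rho_{pq}=\sum_j(-1)^jP_{pq}(j)\ell_j(2x).
\label{lin}
\end{equation}
Let $a_j=4^{-j}\binom{2j}{j}$, with $a_j=0$ for $j<0$. Then $P_{nn}$ vanishes at odd arguments, and
\begin{equation}
P_{nn}(2l)=a_la_{n-l},\qquad P_{q+1,q}(2l)=a_la_{q-l}\frac{q-l+1/2}{q+1}.
\label{P01}
\end{equation}
The inequalities $\sqrt{t+1/4}\le\Gamma(t+1)/\Gamma(t+1/2)\le\sqrt{t+1/2}$ for $t\ge0$~\cite{watson} give
\begin{equation}
(j+\tfrac12)^{-1}\le\pi a_j^2\le(j+\tfrac14)^{-1},\qquad \pi a_j^2(j+\tfrac12)^2\ge j+\tfrac34 .
\label{wat}
\end{equation}

Finally, let $u_l=a_la_{N-l}$, so that $\sum u_l=1$ and $u_l\le u_0$. The gain of a mode and its overlap with $\ell_N^2$ are
\begin{equation}
g_{pq}=\int_0^X\rho_{pq}\,dx,\qquad C_{pq}=\int_0^\infty\ell_N^2\rho_{pq}\,dx=\frac12\sum_lu_lP_{pq}(2l).
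\label{gC}
\end{equation}
We write $g=g_{NN}$, $C=C_{NN}=\frac12\sum u_l^2$, $\gamma_{pq}=g_{pq}/g$ and $c_{pq}=C_{pq}/C$.

\section{Analytical results}

As shown below, a branch of radial states bifurcates from $\ell_N$ at $\alpha=0$, for any $\sigma,r_m>0$. We call it GR$_N$. Let $z_*=1.434696\ldots$ be the first positive root of $J_0=J_1$, and put $y_0=z_*^2/4=0.514588\ldots$.

\begin{theorem}
Let $N\ge1$, $\sigma\ge2$ and $r_m=z_*/\sqrt{4N+2}$. There is $\alpha_0(N,\sigma)>0$ such that, for $0<\alpha<\alpha_0$:

(a) the density of GR$_N$ is everywhere positive and has exactly $N$ local minima in $r$;

(b) GR$_N$ is stable;

(c) $e^{t\mathcal L}$ is bounded uniformly in $t\ge0$, and each solution of the linearized equation converges in $L^2$ to a multiple of the phase mode.

For $N=1$ the same holds for all $\sigma>\sigma_1=[4(1-\gamma_{20})^2-1]^{-1/2}\approx0.598$, and (b) fails for $\sigma<\sigma_1$.
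\end{theorem}

\begin{theorem}
If $\sigma\le\sqrt{5/27}\approx0.43$, then for every $N\ge1$ and $r_m>0$ the state GR$_N$ is unstable for all sufficiently small $\alpha$. The same holds for each $\sigma<1/\sqrt3$ if $N=1$ or $N$ is sufficiently large.
\end{theorem}

The radius has a simple motivation. With $z=2\sqrt{\nu X}$, the gain of a high radial mode is roughly proportional to $\nu^{-1/2}f(z)$, where
\[
f(z)=z\,(J_0^2+J_1^2),\qquad f'=J_0^2-J_1^2 .
\]
Its loss also scales roughly as $\nu^{-1/2}$. We therefore place mode $N$ at the maximum $z_*$ of $f$.

Except in Theorem 2, we thus have $X=y_0/\nu_0<0.3431$. Sturm comparison gives $\ell_N\ge J_0(2\sqrt{\nu_0x})>0$ on $[0,X]$, whence
\begin{equation}
g\ge0.6004\,X,\qquad z_*g\ge0.8615\,X .
\label{glow}
\end{equation}
All decimal constants below come from explicit elementary or Bessel expressions, and bounds are rounded in the safe direction.

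\subsection{Existence and Spectral Stability}

\subsubsection{Gray Rings and Resonant Pairs}

Put $U=\eta\ell_N+\alpha\tilde U$, where $\eta>0$ and $\tilde U\perp\ell_N$ is radial and lies in $D(H)\subset L^\infty$. Equation~(\ref{stat}) becomes
\[
(H-4\nu_0)\tilde U-\mu_1U+i[\chi-(1+i\beta)|U|^2]U=0 .
\]
At $\alpha=0$ its solvability condition has the nondegenerate solution $\eta^2=g/C$, $\mu_1=\beta g$. The implicit function theorem gives the branch GR$_N$, with $U=U_0+O(\alpha)$ in $D(H)$ and $U_0=\sqrt{g/C}\,\ell_N$.

For part (a), note that $U\ne0$ on the spot, since $U_0>0$ there. Outside the spot, Eq.~(\ref{stat}) gives
\[
r\,{\rm Im}(\bar UU')=\alpha\int_r^\infty|U|^4r\,dr>0,
\]
so $U$ never vanishes and the rings are gray. By the radial equation, $U\to U_0$ locally in $C^1$, and in $C^2$ away from $r_m$. The critical points of $U_0^2$ are nondegenerate and differ from $r_m$, and its minima are its $N$ zeros. For $r^2>\mu$ the density is strictly subharmonic and decays, so it is decreasing. This proves (a).

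The spectrum of $\mathcal H$ lies in $2\mathbb Z$. In a fixed angular sector each eigenspace has dimension one or two. If $p,q\le2N$, then $(\phi_{pq},0)$ is degenerate with $(0,\bar\phi_{p'q'})$, where $p'=2N-p$ and $q'=2N-q$. We call such modes {\it paired}, and all others {\it unpaired}. Partners have the same $m$, and $\nu+\nu'=2\nu_0$.

There are finitely many pairs. For each, the eigenvalues of $\mathcal L$ are $-4i(\nu-\nu_0)+\alpha g\Lambda+o(\alpha)$, where $\Lambda$ is an eigenvalue of
\[
\begin{pmatrix}-A-i\beta(2c-1)&-(1+i\beta)d\\-(1-i\beta)d&-A'+i\beta(2c'-1)\end{pmatrix}.
\]
Here primes denote the partner, $A=2c-\gamma$, and $d=C^{-1}\int\ell_N^2\phi_{pq}\phi_{p'q'}$ is real, with $d^2\le cc'$.

For $p=q=N$ we get $\Lambda=0,-2$, and phase invariance keeps the first eigenvalue exactly at zero. For the other pairs, solving the quadratic shows that ${\rm Re}\,\Lambda<0$ for both roots precisely when
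\begin{equation}
A,A'>0,\qquad AA'\left[1+4\beta^2\frac{(c+c'-1)^2}{(A+A')^2}\right]>(1+\beta^2)d^2 .
\label{crit}
\end{equation}

\subsubsection{Overlap Identities}

Write $c_n=c_{nn}$ and $d_k=C^{-1}\int\ell_N^2\ell_{N+k}\ell_{N-k}\,dx$ for $0\le k\le N$. Then
\begin{equation}
d_k=c_{N+k,N-k}=\frac{\sum_lu_lu_{l+k}}{\sum_lu_l^2}.
\label{dk}
\end{equation}
The first equality follows from Eq.~(\ref{lin}). For the second, group the factors as $(\ell_{N+k}\ell_N)(\ell_N\ell_{N-k})$. Equations (\ref{prod}) and (\ref{lin}) then give
\[
Cd_k=\|\phi_{N+k,N}\,\phi_{N,N-k}\|^2=\langle\phi_{N+k,N}^2,\phi_{N,N-k}^2\rangle=\tfrac12\sum_lu_lu_{l+k}.
\]

Thus the $d_k$ are proportional to the Fourier coefficients of $Y=\mathsf P_N(\cos\vartheta)^2$, where $\mathsf P_N(\cos\vartheta)=\sum u_le^{i(N-2l)\vartheta}$ is the Legendre polynomial. Legendre's equation implies
\[
(\sin\vartheta\,(\sin\vartheta\,Y')')'+4N(N+1)\sin\vartheta\,(\sin\vartheta\,Y)'=0 .
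\]
In terms of $E_j=(N-j)(N+j+1)$ and $\bar d_j=(2j+1)(d_j-d_{j+1})$, this reads
\begin{equation}
E_{j-1}\bar d_{j-1}-E_j\bar d_j=2jd_j .
\label{recd}
\end{equation}

The $c_n$ also obey a recurrence. With $\mathsf e(\xi)=1+\xi+\xi^2/2$ and $\xi_n=1/(2n)$, it is
\begin{equation}
R_n\equiv(2n-2N+1)(n+1)^2\,[\mathsf e(-\xi_{n+1})c_n-c_{n+1}]=(2n-2N-1)n^2\,[c_{n-1}-\mathsf e(\xi_n)c_n]
\label{recc}
\end{equation}
for $n\ge1$. To verify it, insert $2Cc_n=\sum_la_l^2a_{N-l}a_{n-l}$. The $l$th term of the right side minus the left side is $\Phi_{l+1}-\Phi_l$, where $\Phi_l=l^2(2N-2l+1)a_l^2a_{N-l}(a_{n+1-l}-a_{n-l})$. The sum therefore vanishes.

The initial values are
\begin{equation}
2c_{N+1}-1=\frac{N}{N+1}d_1,\qquad 2c_{N-1}-1=\frac{N+1}{N}d_1 .
\label{init}
\end{equation}
They reflect the breathing symmetry of the two-dimensional trap~\cite{pr,bem}. For a direct proof, expand $\int(x\ell_N^3\ell_{N+1})'dx=0$ using
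\[
x\ell_n'=(n+1)(\ell_{n+1}-\ell_n)+\tfrac x2\ell_n=n(\ell_n-\ell_{n-1})-\tfrac x2\ell_n .
\]
Apply the first form to two factors $\ell_N$, and the second form to the other two factors. This gives the first identity. The second follows from Eq.~(\ref{recc}) at $n=N$.

Now define
\[
\delta=1-d_1,\qquad \epsilon=\frac{N(N+1)\delta+1/4}{2\nu_0^2},\qquad T_k=1-2\epsilon\sum_{j=0}^{k-1}\frac1{2j+1},\qquad \kappa=\frac k{\nu_0}.
\]
Then $\delta\le2\epsilon$, and Eq.~(\ref{init}) gives $R_N=\epsilon\nu_0^2$.

\begin{lemma}
For $k<N$ we have $0\le d_k-d_{k+1}\le\min(d_{k+1},2\epsilon)$. Also $d_N\ge\frac32\epsilon$, $T_N\ge\frac98\epsilon$, and
\begin{equation}
T_k\ge(1-\kappa^2/4)d_k+\epsilon\kappa^2/12\qquad(2\le k\le N).
\label{Td}
\end{equation}
Moreover, $\epsilon=5/18$ for $N=1$, $\epsilon\le0.24$ for $N\ge2$, and $\epsilon\to0$ as $N\to\infty$.
\end{lemma}

{\it Proof.} Summing Eq.~(\ref{recd}) gives $E_j\bar d_j=2\sum_{i>j}id_i$. Hence $\bar d_j$ is a weighted mean of $d_{j+1},\dots,d_N$. It follows that $d_j$ and $\bar d_j$ decrease, and that $d_N\le\bar d_j\le\min(d_{j+1},\delta)$. This gives the first claim, as well as $d_j\le d_Na_j/a_N$.

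Since $\sum_{j\le N}ja_j=N(2N+1)a_N/3$, we get $\delta\le4\nu_0d_N/(3N+3)$. From $1-\delta\le1-d_N\le N\delta$ we get $2\epsilon\le\delta(N+1)/\nu_0$. Therefore $d_N\ge\frac32\epsilon$.

Next let $S_j=E_j\bar d_j+(j+\frac12)^2d_{j+1}$. Then $S_0=2\epsilon\nu_0^2-\delta/4$, and Eq.~(\ref{recd}) gives $S_j=S_{j-1}-(2j+1)\bar d_j/4$. Hence $S_j\ge2\epsilon\nu_0^2-(j+1)^2\epsilon/2$. For $t_j=(1-j^2/4\nu_0^2)d_j$ we find
\[
\nu_0^2(2j+1)(t_j-t_{j+1})=S_j+\tfrac14(3j+1)(j+1)\bar d_j\ge2\epsilon\nu_0^2+\tfrac18(j+1)(5j-1)\epsilon .
\]
At $j=0$ the left side equals $2\epsilon\nu_0^2$. Summation gives $T_1=t_1$ and Eq.~(\ref{Td}), because
\[
\sum_{j=1}^{k-1}\frac{(j+1)(5j-1)}{8(2j+1)}\ge\frac{k^2}{12}\qquad(k\ge2).
\]
In particular $T_N\ge\frac34d_N\ge\frac98\epsilon$, that is, $1/\epsilon\ge\frac98+2\sum_{j<N}(2j+1)^{-1}$. This gives the claims on $\epsilon$ for $N\ge3$. For $N=1,2$, Eq.~(\ref{dk}) gives $\delta=1/2$ and $5/11$. \qed

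\subsubsection{Radial Pairs}

\begin{lemma}
Each pair $(\ell_{N+k},\ell_{N-k})$, $1\le k\le N$, satisfies Eq.~(\ref{crit}) for every $\sigma>0$.
\end{lemma}

{\it Proof.} Label the two modes by $\pm$. It suffices to show
\begin{equation}
\gamma_++\gamma_-\ge2,\qquad A_\pm>0,\qquad A_+A_->d_k^2,
\label{radgoal}
\end{equation}
since the first inequality means that $2(c_++c_--1)\ge A_++A_-$.

{\it Gain.} The function $\ell_n(Xt)$ solves $(t\partial_t)^2\ell=(-yt+X^2t^2/4)\ell$ with $y=\nu X$. After replacing $y$ by $-y$, its series in $y$ and $t$ lies coefficientwise between those of $I_0(2\sqrt{yt})$ and $I_0(2\sqrt{yt})I_0(Xt/2)$. Hence
\[
\frac{g_{nn}}X=\sum_i(-1)^ib_i\Big(\frac\nu{\nu_0}\Big)^i,\qquad b_i^0\le b_i\le(1+\varrho)b_i^0,\qquad b_i^0=\frac{(2i)!\,y_0^i}{i!^4(i+1)},
\]
where $\varrho=0.126X^2\ge I_0(X/2)^2-1$.

The choice of $z_*$ makes $\sum(-1)^i(i+\frac12)b_i^0=0$. The even and odd parts of this sum are each below $0.84$ in size, and $\sum(2^i-1-i)b_i^0\le0.24$. Expanding at $\nu/\nu_0=1\pm\kappa$ therefore gives
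\[
\left|\frac gX\Big(\gamma_\pm-1\pm\frac\kappa2\Big)-0.0849\kappa^2\pm0.0131\kappa^3\right|\le0.84\varrho\kappa+(0.0015+0.24\varrho)\kappa^2 .
\]
Note that $X=y_0\kappa/k$. For $k=1$ we have $\kappa\le2/3$, and the right side is at most $0.024\kappa^2$. For $k\ge2$ we have $X<0.206$, and it is at most $0.009\kappa^2$. Thus $\gamma_\pm\ge1\mp\kappa/2$, which proves the first inequality in Eq.~(\ref{radgoal}). By Eq.~(\ref{glow}) we also have
\begin{equation}
\gamma_\pm\le1\mp\kappa/2+\kappa^2/5\quad(k=1),\qquad \gamma_\pm\le\hat\gamma(\pm\kappa)\quad(k\ge2),
\label{gam}
\end{equation}
where $\hat\gamma(\kappa)=1-\kappa/2+0.16\kappa^2-0.02\kappa^3$.

{\it The case $k=1$.} Lemma 1 gives $d_1\ge1/2$. By Eqs.~(\ref{init}) and (\ref{gam}),
\[
A_\pm\ge d_1\frac{2\mp\kappa}{2\pm\kappa}\pm\frac\kappa2-\frac{\kappa^2}5>0,\qquad
A_+A_--d_1^2\ge\kappa^2\left[d_1\frac{0.6-0.1\kappa^2}{1-\kappa^2/4}-\frac14\right]>0 .
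\]

{\it Loss for $k\ge2$.} For $n\ge N$ let $w_n=\prod_{N<i\le n}\mathsf e(-\xi_i)$. Since $\mathsf e(-\xi)^2\ge(1-\xi)/(1+\xi)$, we have $w_n^2\ge\nu_0/(n+\frac12)$. Since $\mathsf e(\xi)\mathsf e(-\xi)\ge1$, Eq.~(\ref{recc}) gives $w_nR_n\le R_N$ by induction. With $j=n-N$,
\[
\frac{c_n}{w_n}-\frac{c_{n+1}}{w_{n+1}}=\frac{w_nR_n}{(2j+1)(n+1)^2w_nw_{n+1}}\le\frac{\epsilon\nu_0}{(2j+1)(n+1)}=\epsilon\Big(\frac1{2j+1}-\xi_{n+1}\Big).
\]
Summing, and applying Jensen's inequality to $\sum\xi_i$, we get
\begin{equation}
2c_+\ge(1+\kappa)^{-1/2}\Big(1+T_k+\frac{2\epsilon\kappa}{2+\kappa}\Big).
\label{cp}
\end{equation}

For $n\le N$ take instead $w_n=\prod_{n<i\le N}\mathsf e(\xi_i)$. Again $w_nR_n\le R_N$. Also $nw_nw_{n-1}\ge\nu_0$, because $\mathsf e(\xi_n)\mathsf e(\xi_{n-1})\ge n/(n-1)$. With $j=N-n$ this gives $c_n/w_n-c_{n-1}/w_{n-1}\le\epsilon[(2j+1)^{-1}+\xi_n]$. Hence
\[
2c_-\ge\prod\mathsf e(\xi_i)\,\Big(1+T_k-2\epsilon\sum\xi_i\Big),\qquad N-k<i\le N .
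\]
The last factor is at least $2T_N\ge\frac94\epsilon$, and $\mathsf e'/\mathsf e\ge12/13$ on $[0,\frac12]$. So the right side decreases if the $\xi_i$ are reduced.

By Jensen's inequality $\sum\xi_i\ge s\equiv\kappa/(2-\kappa)$. Reduce the $\xi_i$ by a common factor until their sum is $s$. As $k\ge2$, none exceeds $2s/3$, so $\sum\xi_i^3\le s^3/3$. The cubic part of the product is $(s^3-\sum\xi_i^3)/6$. Therefore
\begin{equation}
2c_-\ge W\Big(1+T_k-\frac{2\epsilon\kappa}{2-\kappa}\Big),\qquad
W=1+s+\frac{s^2}2+\frac{s^3}9=\frac{8-8\kappa+3\kappa^2-\frac7{18}\kappa^3}{(2-\kappa)^3}.
\label{cm}
\end{equation}

{\it Comparison for $k\ge2$.} We use three inequalities on $0\le\kappa\le1$:
\begin{align}
1-\sqrt{1+\kappa}\,\hat\gamma(\kappa)&\ge\kappa^2(0.215-0.185\kappa+0.06\kappa^2),\label{e1}\\
1-\hat\gamma(-\kappa)/W&\ge\kappa^2(0.21+0.14\kappa),\label{e2}\\
W(1-\kappa^2/4)^2&\ge(1-0.012\kappa^2)\sqrt{1+\kappa}.\label{e3}
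\end{align}
The first follows from $(1+\kappa)\hat\gamma^2\le1-0.43\kappa^2+0.37\kappa^3-0.12\kappa^4$. In the second, the difference of the two sides, multiplied by $(2-\kappa)^3W$, is a polynomial bounded below by $\kappa^2(0.04-0.069\kappa+0.046\kappa^2)\ge0$. In the third, the left side is $1+\frac\kappa2-\frac{\kappa^2}8+\frac{\kappa^3}{72}+\frac{5\kappa^4}{96}$ plus nonnegative terms, while $\sqrt{1+\kappa}\le1+\frac\kappa2-\frac{\kappa^2}8+\frac{\kappa^3}{16}$.

Set $\hat\epsilon=\epsilon/0.24\le1$ and $t=(1-\kappa^2/4)d_k\ge0.36\hat\epsilon(1-\kappa^2/4)$. Define
\[
h_+=0.24\kappa+0.075\kappa^2-0.05\kappa^3,\qquad h_-=0.24\kappa-0.098\kappa^2-0.02\kappa^3 .
\]
Combine Eqs.~(\ref{Td}) and (\ref{gam})--(\ref{e2}) with $0.24/(2+\kappa)\le0.12-0.04\kappa$ and $0.24/(2-\kappa)\le0.12+0.12\kappa$. The result is
\[
\sqrt{1+\kappa}\,A_+\ge t+\hat\epsilon h_+,\qquad \min(1,A_-/W)-0.012\kappa^2\ge t-\hat\epsilon h_->0 .
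\]
By Eq.~(\ref{e3}), $(1-\kappa^2/4)^2A_+A_-\ge(t+\hat\epsilon h_+)(t-\hat\epsilon h_-)$. This exceeds $t^2$ by at least $\hat\epsilon^2$ times
\[
0.36(1-\kappa^2/4)(h_+-h_-)-h_+h_-=10^{-5}\kappa^2(468-528\kappa+858\kappa^2-70\kappa^3-100\kappa^4)>0 .
\]
Thus Eq.~(\ref{radgoal}) holds. \qed

\subsubsection{Azimuthal and Unpaired Modes}

Let $\theta=\gamma_{pq}/(2c_{pq})$ be the ratio of gain to loss.

\begin{lemma}
Every unpaired mode has $\theta\le0.99$. Every pair with $m\ge1$ has $\theta,\theta'<1$ and $4(1-\theta)(1-\theta')>5/4$.
\end{lemma}

{\it Proof.} Take $p\ge q$ and write $\theta=F/L$, where
\[
L=2c_{pq}\sqrt{\nu/\nu_0},\qquad F=\gamma_{pq}\sqrt{\nu/\nu_0}\le\frac{Zg_{pq}}{0.8615X},\qquad Z=2\sqrt{\nu X}.
\]
We also use $b=\nu_0/\nu$, $\tau=m^2b/2=2y_0m^2/Z^2$ and $s_l=(l+\frac14)/\nu_0$. We first bound $L$ and collect tools for $F$. We then treat the modes case by case.

{\it Lower bounds on the loss.} We claim that, for $0\le l\le N$,
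\begin{equation}
\sqrt{\pi\nu}\,P_{pq}(2l)\ge a_lV(s_l),\qquad
V(s)=\begin{cases}1,&m=0,\ p\ge N,\\(1-bs)_+^{1/2},&m=1,\\(1-\tau s)_+^2,&m\ge2.\end{cases}
\label{V}
\end{equation}
For $m\le1$ this follows from Eqs.~(\ref{P01}) and (\ref{wat}).

For $m\ge2$, fix $\nu$ and $l$. Put $\omega=(4l+1)/\nu$, $v_m=1-\omega m^2/8$ and $e_m=(-1)^lB_{pq}(2l)$, and note that $e_{-m}=e_m$. The square roots in Eq.~(\ref{kraw}) are at most $\nu$, and $(2-\omega)v_m-v_{m-2}\ge v_{m+2}$. By induction in steps of two, $e_m/v_m$ is positive and nondecreasing as long as $v_m>0$. The starting values at $m=0,1$ satisfy $\sqrt{\pi\nu}\,e_m^2\ge a_lv_m^2$. For $m=1$ this uses $1-\omega/4\ge(1-\omega/8)^4$, which holds when $v_3>0$. Since $v_m=1-\tau s_l$, the claim follows.

Let $\langle\cdot\rangle$ denote the average over $l$ with weights $u_l^2$. It is symmetric under $s\to1-s$. With $G_N=\sum_{l\le N}a_l^2$, Eq.~(\ref{wat}) gives $C=\sum u_l^2(1-s_l)\le G_N/(\pi\nu_0)$. From Eqs.~(\ref{wat}), (\ref{gC}) and (\ref{V}) we obtain two bounds:
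\begin{equation}
L\ge2\langle\sqrt{1-s}\,V(s)\rangle,\qquad L\ge\frac1{G_N}\sum_{l\le N}a_l^2V(s_l).
\label{L}
\end{equation}

Equation~(\ref{kraw}) gives $P_{N+1,N-1}(2l)=u_l(N-2l)^2/[N(N+1)]$. Hence $\langle(N-2l)^2\rangle=N(N+1)d_1$, and so $\langle v\rangle=\epsilon/2\le0.14$ for $v=s(1-s)$. The sums $s^j+(1-s)^j$ for $j=\frac12,\frac32,\frac52$ equal $(1+2\sqrt v)^{1/2}$ times $1$, $1-\sqrt v$ and $1-\sqrt v-v$. Squaring shows that they are at least $1+1.65v$, $1-1.5v$ and $1-2.6v$, respectively.

For $m\ge2$, insert these bounds into the symmetrized first inequality in Eq.~(\ref{L}). For $\tau\le1$, expand $[(1-\tau)+\tau(1-s)]^2$. For $\tau\ge1$, use $V\ge(1-s)^2-2(\tau-1)v$. We get
\begin{equation}
L\ge\min(1,\ 1.231-0.882\tau+0.287\tau^2)\quad(\tau\le1),\qquad L\ge1.032-0.396\tau\quad(\tau\ge1).
\label{L1}
\end{equation}
If $\tau\ge1$ and $h\equiv m^2/(8\nu)\le\frac12$, we can also use the second inequality in Eq.~(\ref{L}). Chebyshev's sum inequality and the trapezoidal bound for convex functions give
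\begin{equation}
L\ge\frac1{N+1}\sum_lV(s_l)\ge\frac{(1-h)^2(1+5h)}{12h(N+1)}\ge\frac7{32\tau}.
\label{L2}
\end{equation}

{\it Tools for the gain, $m\ge1$.} Let $z=2\sqrt{\nu x}$, and define the real radial function $w$ by $w^2dz=\rho\,dx$, where $\rho=\rho_{pq}$. Then
\[
w''+Qw=0,\qquad Q=1-\frac M{z^2}-\frac{z^2}{16\nu^2},\qquad M=m^2-\tfrac14 .
\]
The function $\Xi=x\rho_x/\rho=zw'/w-\frac12$ solves $z\Xi'=m^2-z^2+x^2-\Xi^2$. For $z\le m+1$, the function $m-z^2/(m+1)$ is a strict subsolution, and it lies below $\Xi$ near $0$. Thus
\begin{equation}
x\rho_x/\rho\ge m-z^2/(m+1)\qquad(z\le m+1).
\label{bar}
\end{equation}
In particular, $ww'\ge0$ for $z\le m+0.7$.

The moments $\mathsf m_j=\int x^j\rho\,dx$ satisfy $\mathsf m_0=1$, $\mathsf m_{-1}=1/m$, and the Kramers relation
\begin{equation}
(j+1)\mathsf m_{j+1}=2\nu(2j+1)\mathsf m_j+j(j^2-m^2)\mathsf m_{j-1}\qquad(j>-m).
\label{kram}
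\end{equation}
Let $K=\int zw^2dz/(8\nu^2)$. Bounding $\sqrt x$ by its cubic Taylor polynomial at $2\nu$ gives
\[
2\nu K=\int\sqrt{\frac x{4\nu}}\,\rho\,dx\le\frac{15}{16\sqrt2}\Big(1+\frac{m^2+1}{60\nu^2}\Big).
\]
The energy $\mathcal E=w'^2+Qw^2$ obeys $\mathcal E'=Q'w^2$. It increases on $[0,Z]$, and $\mathcal E(Z)\le K$. Now integrate $(z\mathcal E-ww')'=(2-z^2/4\nu^2)w^2$ over $[0,Z]$. Whenever $(m^2+1)/\nu^2\le5/9$, we obtain
\begin{equation}
F\le\frac{0.777}{1-2X^2/Z^2}\;\frac{\mathcal E-ww'/Z}{K}\bigg|_{z=Z}.
\label{F}
\end{equation}

{\it Case 1: $m=0$, unpaired.} Here $Z>2$, and Eq.~(\ref{L}) gives $L\ge1$. The difference $D=\ell_p-J_0(z)$ solves $D''+D'/z+D=z^2\ell_p/(16\nu^2)$, with $|\ell_p|\le1$. An energy estimate gives $|D|\le z^3/(48\nu^2)$. By Minkowski's inequality,
\[
0.8615F\le\Big[\sqrt{f(Z)}+X^2/(6\sqrt Z)\Big]^2 .
\]
On $[2,3]$ we have $|J_0|<J_1$, so $f\le f(2)<0.77$. The function $f-J_0J_1+J_0^2/2z$ has derivative $-J_0^2/2z^2$ and is below $0.649$ at $z=2$. Hence $f\le0.649/(1-1/2z)<0.78$ for $z\ge3$. Therefore $\theta\le0.94$.

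{\it Case 2: $m=1$.} Let $y=\nu X=y_0/b$. The reciprocals of the zeros of $L_q^1$ sum to $q/2$. Factorizing it gives $\rho\le\nu xe^{-\nu x}$ for $\nu x\le2$. Hence, for $y\le2$,
\[
F\le F_1(y)=\frac{2[1-(1+y)e^{-y}]}{0.8615\sqrt y}\le F_1(2)<0.98,
\]
where $F_1$ is increasing. For $y\ge2$ we have $Z^2Q(Z)\ge7$, so $|ww'|/Z\le0.19\,\mathcal E$ at $Z$. Equation~(\ref{F}) then gives $F\le0.96$. For $b\le1$, Eq.~(\ref{L}) gives $L\ge1$. This settles the unpaired modes.

In a pair, let $b\ge1$ refer to the lower mode. Its partner has $\theta'\le F_1(2y_0-y_0/b)$. For the lower mode, Eq.~(\ref{L}) gives
\[
L\ge2-b,\qquad L\ge\frac{2G_q}{3G_N}\ge\frac{2/3}{1+\pi^{-1}\ln(1.56\,b)} .
\]
The second bound uses Chebyshev's inequality on $0\le l\le q$, and $G_N-G_q\le\pi^{-1}\ln[(N+\frac34)/(q+\frac34)]$. Note that $F_1(y)/y$ increases on $[0,y_0]$ and that $F_1(y_0)<0.307$. Using the first bound for $b\le1.5$ and the second otherwise, we find
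\[
\begin{array}{c|cccc}
b&[1,1.5]&[1.5,2]&[2,4]&[4,\infty)\\\hline
\theta\le&0.41&0.36&0.27&0.12\\
\theta'\le&0.43&0.48&0.56&0.63
\end{array}
\]
In every column $4(1-\theta)(1-\theta')>1.28$.

{\it Case 3: $m\ge2$, $\tau\le1$.} Here $\nu\ge3m^2/4$, so Eq.~(\ref{F}) applies. Take $a=1+M/2z^2$ and form the Sonin-type function $\mathcal S=a\mathcal E-a'ww'+\frac12a''w^2$. Then
\[
\mathcal S'=\left[\frac{3M(M-2)}{z^5}+\frac{M/z-2z}{16\nu^2}\right]w^2\ge-\frac{zw^2}{8\nu^2},
\]
so $\mathcal S(Z)\le K$.

Put $t=m^2/Z^2$, so that $0.97\tau\le t<1$. Let $\varsigma=\max[0,-ww'/(Z\mathcal E)]$ at $z=Z$. Since $M\ge\frac{15}{16}m^2$, Eq.~(\ref{F}) yields
\begin{equation}
F\le\frac{0.777\,(1+\varsigma)}{(1-0.06t)\left[1+\frac{15}{16}t(\frac12-\varsigma)\right]},
\label{F3}
\end{equation}
provided $\varsigma\le\frac12$, which we now check.

Suppose $\varsigma>0$. Then $Z>m+0.7$. Integrating $(ww')'\ge-\mathcal E(Z)$ from $m+0.7$ to $Z$ gives $\varsigma\le1-(m+0.7)/Z$. Also $Z^2Q(Z)\ge Z^2-m^2$ gives $\varsigma\le\frac12(Z^2-m^2)^{-1/2}$. For $m\ge2$ these two bounds imply
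\[
\varsigma\le\min\left(0.19,\ \frac{1-\sqrt t}{1+1.4\sqrt{1-t}}\right).
\]
With this inserted, the bound (\ref{F3}) decreases in $t$. The bound (\ref{L1}) is nonincreasing in $\tau$. On each interval $[\tau_1,\tau_2]$ we therefore evaluate the former at $t=0.97\tau_1$ and the latter at $\tau_2$:
\[
\begin{array}{c|cccccccc}
\tau_1&0&0.38&0.50&0.60&0.68&0.76&0.84&0.92\\
\tau_2&0.38&0.50&0.60&0.68&0.76&0.84&0.92&1\\\hline
F\le&0.925&0.851&0.796&0.752&0.717&0.683&0.649&0.615\\
L\ge&0.937&0.861&0.805&0.763&0.726&0.692&0.662&0.636
\end{array}
\]
Thus $\theta\le0.99$.

{\it Case 4: $m\ge2$, $\tau\ge1$, $m^2\le4\nu$.} For $m\le4$, the bound $|L_q^m|\le\binom pqe^{x/2}$~\cite{dlmf} gives $\rho\le(\nu x)^m/m!^2$. For $m\ge5$, Eq.~(\ref{kram}) gives
\[
g_{pq}\le X^3\mathsf m_{-3}\le\frac{6\nu^2X^3}{m(m^2-1)(m^2-4)} .
\]
Hence $F\le k_m\tau^{-5/2}$, with $k_2=0.208$, $k_3=0.305$ and $k_m=0.581$ for $m\ge4$. Use Eq.~(\ref{L1}) for $\tau\le2$ and Eq.~(\ref{L2}) for $\tau\ge2$. In both ranges $\theta\le1.62\,k_m<0.95$. For $\tau\ge2$ we have, more precisely, $\theta\le\frac{32}7k_m\tau^{-3/2}$.

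{\it Case 5: $m^2>4\nu$.} This forces $m\ge3$. By Eq.~(\ref{bar}), $\rho\,x^{-3}e^{3x}$ is nondecreasing on $(0,1]$. Also $C\le u_0/2$, and the $l=0$ term of Eq.~(\ref{gC}) gives $C_{pq}\ge u_0\int e^{-x}\rho\,dx$. Since $\int_X^1x^3e^{-4x}dx>0.012$,
\[
\theta\le\frac{g_{pq}}{4g\int e^{-x}\rho\,dx}\le\frac{X^4/4}{2.4X\cdot0.012}<0.36 .
\]

These five cases cover all unpaired modes. A paired mode with $m\ge2$ has $\nu<2\nu_0$, so $\tau>m^2/4$. It falls under Case 4 or 5, which give $\theta\le0.42$. Since $4(0.58)^2>5/4$, the proof is complete. \qed

\subsubsection{The Full Spectrum}

Let $\sigma\ge2$. For a pair with $m\ge1$, Lemma 3 gives
\[
AA'=4cc'(1-\theta)(1-\theta')>\tfrac54cc'\ge(1+\beta^2)d^2 .
\]
Together with Lemma 2, this verifies Eq.~(\ref{crit}) for every pair other than $p=q=N$.

There are infinitely many unpaired modes, so we must find one range of $\alpha$ that works for all of them. Lemma 3 says that $g_{pq}\le1.98\int U_0^2\rho_{pq}\,dx$. We first show that, for small $\alpha$ and all unpaired modes,
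\begin{equation}
g_{pq}\le1.99\,\Omega_{pq},\qquad \Omega_{pq}=\int|U|^2\rho_{pq}\,dx .
\label{unif}
\end{equation}

Fix $x_1\ge4$. If $m^2>4\nu x_1$, then $m>2x_1$, and Eq.~(\ref{bar}) gives $x\rho_x/\rho\ge x_1$ on $(0,2]$. Hence $g_{pq}\le X\rho(X)$, while $\rho\ge2^{x_1}\rho(X)$ on $[1,2]$. Since $\int_1^2|U|^2dx$ stays bounded away from zero, Eq.~(\ref{unif}) holds for these modes once $x_1$ is large enough.

If $m^2\le4\nu x_1$, the coefficient of $t^j$ in $(1+t)^m(1-t^2)^q$ is $O(\nu^{j/2})$ for fixed $j$. So $P_{pq}(j)=O(P_{pq}(0))=O(C_{pq})$, uniformly over these modes. By Eq.~(\ref{lin}), $\int(1+x)^{2N+1}e^{-x}\rho_{pq}\,dx=O(C_{pq})$. Uniform convergence of $U$ gives
\[
(U_0^2-|U|^2)_+\le o(1)\,(1+x)^{2N+1}e^{-x}.
\]
Therefore $\Omega_{pq}\ge(1-o(1))\int U_0^2\rho_{pq}\,dx$, and Eq.~(\ref{unif}) follows.

Now let $\phi=(\phi_{pq},0)$ be unpaired; the modes $(0,\bar\phi_{pq})$ give the conjugate eigenvalues. In its angular sector, $\phi$ belongs to a simple eigenvalue of $\mathcal H$, at distance at least $2$ from the others. The perturbation in Eq.~(\ref{bdg}) has norm $O(\alpha)$. So exactly one eigenvalue $\lambda$ of $\mathcal L$ lies nearby, with eigenvector $\phi+\phi^\perp$ and $\phi^\perp\perp\phi$.

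Projecting the eigenvalue equation off $\phi$ gives $\|\phi^\perp\|=O(\alpha)\|\mathcal V\phi\|$. Projecting it onto $\phi$ gives
\[
{\rm Re}\,\lambda=\alpha(g_{pq}-2\Omega_{pq})+\alpha\,{\rm Re}\langle\mathcal V^*\phi,\phi^\perp\rangle .
\]
Both $\|\mathcal V\phi\|^2$ and $\|\mathcal V^*\phi\|^2$ are $O(g_{pq}+\Omega_{pq})$. Hence
\[
{\rm Re}\,\lambda\le-\alpha\,[0.01-O(\alpha)]\,\Omega_{pq}<0,
\]
with constants independent of the mode. This proves part (b) of Theorem 1.

For $N=1$, only the pairs with $m\ge1$ restrict $\sigma$. The $m=1$ pairs have $A,A'>0$ and $d\propto\int(1-x)^2x(2-x)e^{-2x}dx=0$, so they always satisfy Eq.~(\ref{crit}). The $m=2$ pair has $c=c'=d=\frac12$, and hence $\Lambda=\gamma_{20}-1\pm\frac12\sqrt{1+\beta^2}$. Here
\[
\gamma_{20}=\frac{e^X-1-X-X^2/2}{e^X-1-X^2}\approx0.0252,
\]
which gives the threshold $\sigma_1$.

\subsubsection{Symmetry-Breaking Instability}

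To prove Theorem 2, let $r_m$ be arbitrary. Lemma 1 does not depend on it. Consider the mode $(N+k,N-k)$ and its partner, which have charges $\pm2k$. By Eq.~(\ref{dk}), $c=c'=d=d_k$, so
\[
\Lambda=\gamma-2d_k\pm\sqrt{(1+\beta^2)d_k^2-\beta^2(2d_k-1)^2}.
\]
Since $\gamma>0$, one root is positive whenever $(2-1/d_k)^2\le1-3\sigma^2$.

The sequence $d_k$ decreases from $d_0=1$ to $d_N=u_0^2/\sum u_l^2\le\frac12$. By Lemma 1, $d_{k+1}\ge d_k/2$. Some $d_k$ therefore lies in $[\frac38,\frac34]$, which gives instability for $3\sigma^2\le5/9$. For $N=1$ we have $d_1=\frac12$. For large $N$ the steps are at most $2\epsilon\to0$, so some $d_k$ approaches $\frac12$. In both cases every $\sigma<1/\sqrt3$ is covered. This proves Theorem 2.

\subsection{Dynamical evolution}

The operator $\mathcal L$ is not normal and has no spectral gap, so part (c) of Theorem 1 needs a separate argument. We use the following case of a theorem of Motovilov and Shkalikov~\cite{ms}. Suppose a self-adjoint operator with spectrum in $2\mathbb Z$ is perturbed by a bounded operator of norm less than $1$. Then the Riesz subspaces of the spectral clusters around the points $2j$ are complete, and they are mutually orthogonal in an equivalent inner product.

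For small $\alpha$ this applies to $i\mathcal L$, and each subspace is finite-dimensional. All but finitely many clusters contain only unpaired modes. In such a cluster the eigenvectors lie in different angular sectors, so they are orthogonal. There $e^{t\mathcal L}$ is a contraction that tends to zero.

On the remaining finite-dimensional subspace, part (b) shows that $e^{t\mathcal L}$ converges to the spectral projection onto the phase mode. Summing over the clusters in the equivalent norm gives the uniform bound, and dominated convergence gives the limit. This completes the proof of Theorem 1.

\section{Conclusions}

We have shown that a trapped polariton condensate with a circular gain spot supports linearly stable states with any number of gray rings. The stable single ring found numerically in Ref.~\citenum{rod} is thus extended to an infinite family, with a proof that covers all perturbations. The spot radius selects the number of rings, and the sufficient loss coefficient does not grow with that number.

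Theorem 2 is consistent with the need for strong pumping reported in Ref.~\citenum{rod}: at $\sigma=0.35$ the ring cannot be stable near the linear limit. For larger $\sigma$, arbitrarily weak pumping is enough.

Our results concern linear stability at weak pumping, and we have not estimated $\alpha_0(N,\sigma)$. They do not cover the strongly pumped states of Ref.~\citenum{rod}. Nonlinear stability remains open, the main obstacle being the lack of a spectral gap. It would also be interesting to find the smallest loss threshold that works for all $N$, which by Theorems 1 and 2 lies between $1/\sqrt3$ and $2$. Rings surrounding a central vortex, and models with an explicit exciton reservoir, are natural next cases.

\end{document}
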